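\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ul}{\underline}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\CY}{CY}

\begin{document}
\title[Convergence of the Fu--Yau--Zhang flow]
{A short proof of the convergence of the Fu--Yau--Zhang flow for the LYZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Yau and Zhang showed that their flow on a compact K\"ahler manifold converges to a solution of the supercritical LYZ equation when a suitable subsolution exists. We derive both the longtime existence and the convergence from one differential inequality, which comes from completing a square in two variables. It gives a second order estimate of Aubin--Yau type, and the $C^0$ estimate follows from that. No gradient estimate and no theory of parabolic subsolutions is needed. The extra phase condition on the subsolution is not used.
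\end{abstract}
\maketitle

\section{Introduction}
Let $\chi$ be a closed real $(1,1)$ form on a compact connected K\"ahler manifold $(M,\omega)$ of dimension $n$, and write $\chi_u=\chi+\ii\partial\bar\partial u$. The LYZ equation, or deformed Hermitian Yang--Mills equation \cite{LYZ,JY}, is
\begin{equation}\label{LYZ}
\theta_\omega(\chi_u):=\sum_{i=1}^n\arccot\lambda_i=\theta_0 .
\end{equation}
Here $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $\chi_u$ with respect to $\omega$, the function $\arccot$ takes values in $(0,\pi)$, and $\theta_0$ is the argument of $\int_M(\chi+\ii\omega)^n$. We work in the supercritical case $\theta_0\in(0,\pi)$. Thus
\begin{equation}\label{theta0}
\int_M\re(\chi+\ii\omega)^n=\cot\theta_0\int_M\im(\chi+\ii\omega)^n .
\end{equation}
As in \cite{FYZ}, put
\[
A_0(v)=\max_M\max_{j}\sum_{i\ne j}\arccot\lambda_i(\chi_v),\qquad
B_0(v)=\max_M\theta_\omega(\chi_v),
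\]
and call a smooth function $\ul u$ a \emph{subsolution} if $A_0(\ul u)<\theta_0$.

\subsection{Previous results}
Collins--Jacob--Yau \cite{CJY} solved \eqref{LYZ} by the continuity method, given a subsolution with $B_0(\ul u)<\pi$. Lin \cite{Lin} later removed the condition on $B_0(\ul u)$ by using a different continuity path.

Fu--Yau--Zhang \cite{FYZ} introduced the flow
\begin{equation}\label{flow}
u_t=\cot\theta_\omega(\chi_u)-\cot\theta_0,\qquad u(\cdot,0)=u_0 .
\end{equation}
They showed that it exists for all time if $B_0(u_0)<\pi$. Their main theorem says that it then converges under the hypotheses of \cite{CJY}. To prove this, they check that $\ul u$ is a parabolic subsolution in the sense of Phong--T\^o \cite{PT} and import two lemmas from that theory. The first, which rests on the parabolic Alexandrov--Bakelman--Pucci estimate, is combined with a Harnack type inequality to bound $u$. The second is used in a gradient estimate modelled on Collins--Yau \cite{CY}, and again in a second order estimate that depends on the gradient bound.

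Boundary cases, in which no strict subsolution is assumed, are studied in \cite[Section 5]{FYZ} and more recently in \cite{Mu,FYZZ}. We do not consider them here.

\subsection{Our results}
We give a short proof of the following two theorems.

\begin{theorem}\label{long}
Let $(M,\omega)$ and $\chi$ be as above, with $\theta_0\in(0,\pi)$. For every smooth $u_0$ with $B_0(u_0)<\pi$, flow \eqref{flow} has a unique smooth solution on $M\times[0,\infty)$.
\end{theorem}

\begin{theorem}\label{main}
Suppose in addition that \eqref{LYZ} has a subsolution $\ul u$. Then, as $t\to\infty$, the solution in Theorem \ref{long} converges exponentially in every $C^k$ norm to a smooth function $u^\infty$ with $\theta_\omega(\chi_{u^\infty})=\theta_0$.
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{FYZ}, except that we do not assume $B_0(\ul u)<\pi$. That assumption could also be removed by combining \cite{FYZ} with \cite{Lin}, so our contribution is the proof. When $B_0(\ul u)<\pi$, the choice $u_0=\ul u$ recovers the existence theorem of \cite{CJY}.

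Let $\cP$ be the linearized operator of the flow. The main step is to show that, for suitable constants $c$ and $K$,
\begin{equation}\label{idea}
\cP\bigl(\log(\lambda_1-c)+Ku_t^2\bigr)\le C
\end{equation}
in the viscosity sense. No gradient term appears on the right. Comparison with a multiple of $t$ gives Theorem \ref{long}. Comparison with a multiple of $u$, after normalizing $\ul u=0$, gives $\lambda_1\le Ce^{N(u-\inf u)}$, and this in turn bounds $u$. So one computation replaces the gradient estimate and both second order computations of \cite{FYZ}, and neither lemma of \cite{PT} is needed. The concavity of $\cot\theta$, proved in \cite{FYZ} by an induction on principal minors, comes from the same identity as \eqref{idea}. Beyond textbook facts, we quote only the Evans--Krylov and Krylov--Safonov estimates stated in Section \ref{standard}.

Several ideas are borrowed. The bound on $u_t$ and the use of the Calabi--Yau functional are from \cite{FYZ}, and Lemma \ref{sub} extends to all dimensions a computation made there on surfaces. The form of the second order estimate goes back to Aubin \cite{Au} and Yau \cite{Yau}. Deducing the $C^0$ estimate from it and from a conserved functional is Weinkove's strategy for the $J$-flow \cite{We}; see also \cite{SW,FLM}. Estimates of this form usually rely on a strengthened concavity condition, as Sz\'ekelyhidi \cite{Sz} points out, and Lin \cite{Lin} uses the test function $\log(1+\lambda_1)-Nu$ in the elliptic problem. Adding the square of the speed to a test function is a device of Phong--Picard--Zhang \cite{PPZ} and Picard--Zhang \cite{PZ} for Monge--Amp\`ere flows. The new point is Lemma \ref{concave}(2): $\cot\theta$ has the strengthened concavity up to an error which $u_t^2$ absorbs.

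Section 2 contains the algebra and the other preliminaries. Inequality \eqref{idea} and Theorem \ref{long} are proved in Section 3, and Theorem \ref{main} in Section 4.

\medskip
\textbf{Notations:} The local components of $\omega$ and $\chi_u$ are $g_{i\bar j}$ and $w_{i\bar j}$. Indices after a comma denote covariant derivatives, and $\Delta v=g^{i\bar j}v_{i\bar j}$. Constants $C$ depend only on $M,\omega,\chi,u_0$ and, in Section 4, on $\ul u$, unless we say otherwise. If $n=1$, then \eqref{flow} is the linear heat equation with a fixed source, which has mean zero by \eqref{theta0}, and both theorems are classical. In Sections 3 and 4 we therefore assume $n\ge2$.

\section{Preliminary results}
\subsection{The linearized operator}
For a Hermitian $n\times n$ matrix $W$, let $\theta(W)=\sum\arccot\lambda_i(W)$. This is a branch of $\im\log\det(W+\ii I)$, so it is smooth. Let $F=\cot\theta$ on the open set $\Gamma_n=\{\theta<\pi\}$.

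Fix $W=\diag(\lambda_1,\dots,\lambda_n)\in\Gamma_n$ and put $Z=(W+\ii I)^{-1}$. For Hermitian $X$,
\begin{align*}
D\theta(X)&=\im\tr(ZX)=-\sum_i\frac{X_{ii}}{1+\lambda_i^2},\\
D^2\theta(X,X)&=-\im\tr(ZXZX)=\sum_{i,j}\frac{(\lambda_i+\lambda_j)X_{ij}X_{ji}}{(1+\lambda_i^2)(1+\lambda_j^2)} .
\end{align*}
Extend derivatives complex multilinearly to all complex matrices $X$, and write
\[
f=F(W),\qquad f_i=\frac{1+f^2}{1+\lambda_i^2},\qquad z_i=\frac{X_{ii}}{1+\lambda_i^2},\qquad s=\sum_iz_i .
\]
The chain rule gives $DF(X)=\sum f_iX_{ii}=(1+f^2)s$ and
\begin{equation}\label{D2F}
-D^2F(X,X^*)=\sum_{i\ne j}\frac{\lambda_i+\lambda_j}{1+\lambda_j^2}f_i|X_{ij}|^2
+2(1+f^2)\Bigl(\sum_i\lambda_i|z_i|^2-f|s|^2\Bigr).
\end{equation}
In particular, at a point where $g_{i\bar j}=\delta_{ij}$ and $w_{i\bar j}=\lambda_i\delta_{ij}$, the linearized operator of \eqref{flow} is
\[
\cP v=v_t-\sum_if_iv_{i\bar i}.
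\]

\subsection{The concavity of $\cot\theta$}
For $n\ge2$ we reduce to the two variables
\[
a=\lambda_1,\qquad b=\cot\Bigl(\sum_{i\ge2}\arccot\lambda_i\Bigr).
\]
If two positive angles have sum less than $\pi$, then their cotangents have positive sum. Hence $a+b>0$, and $\lambda_i+\lambda_j>0$ for $i\ne j$. Also $\lambda_i\ge b$ for $i\ge2$. The addition formula for the cotangent gives
\begin{equation}\label{add}
f=\frac{ab-1}{a+b},\qquad a-f=\frac{1+a^2}{a+b}>0,\qquad b-f=\frac{1+b^2}{a+b}>0 .
\end{equation}
In part (1) below, the convexity is due to Yuan \cite{Yu} and the concavity to Chen \cite{Ch}.

\begin{lemma}\label{concave}
\textup{(1)} For all $n\ge1$, the set $\Gamma_n$ is convex and $F$ is concave on it.

\textup{(2)} Let $n\ge2$ and $c\le f$. Then at $W$, for every complex matrix $X$,
\[
-D^2F(X,X^*)\ge\frac1{\lambda_1-c}\sum_if_i|X_{i1}|^2-2b^2(\lambda_1-c)f_1|DF(X)|^2 .
\]
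\end{lemma}

\begin{proof}
Completing the square in $z_1$ and using \eqref{add}, we find
\[
a|z_1|^2+b|s-z_1|^2-f|s|^2=\frac{|(a+b)z_1-bs|^2+|s|^2}{a+b}.
\]
We claim that $\sum\lambda_i|z_i|^2\ge f|s|^2$ for all $z\in\mathbb C^n$. For $n=1$ this is an equality. For $n\ge2$, induction gives $\sum_{i\ge2}\lambda_i|z_i|^2\ge b|s-z_1|^2$, and therefore
\begin{equation}\label{square}
\sum_i\lambda_i|z_i|^2-f|s|^2\ge\frac{|(a+b)z_1-bs|^2}{a+b}\ge0 .
\end{equation}

(1) By the claim, \eqref{D2F} and unitary invariance, $D^2F\le0$ on $\Gamma_n$. It remains to prove convexity. Let $W_0,W_1\in\Gamma_n$ and $\tau=\max\{\theta(W_0),\theta(W_1)\}$. For $r\ge0$ let $\rho(r)$ be the maximum of $\theta$ on the segment from $W_0+rI$ to $W_1+rI$. If $\rho(r)<\pi$, then $F$ is concave on this segment, so $\rho(r)\le\tau$. Thus the continuous function $\rho$ omits the interval $(\tau,\pi)$. It tends to $0$ as $r\to\infty$, so $\rho(0)\le\tau<\pi$.

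(2) Since $2|p-q|^2\ge|p|^2-2|q|^2$, inequality \eqref{square} shows that the last term of \eqref{D2F} is at least
\[
(1+f^2)\Bigl((a+b)|z_1|^2-\frac{2b^2|s|^2}{a+b}\Bigr)
=\frac{f_1|X_{11}|^2}{a-f}-2b^2(a-f)f_1|s|^2 .
\]
In the first sum of \eqref{D2F} all terms are nonnegative. We keep those with $j=1$, for which
\[
\frac{\lambda_i+a}{1+a^2}\ge\frac{a+b}{1+a^2}=\frac1{a-f}.
\]
Add the two bounds, and use $|s|\le|DF(X)|$ and $0<a-f\le\lambda_1-c$.
\end{proof}

\subsection{The Calabi--Yau functional}
Put $\Omega_v=\chi_v+\ii\omega$. Then
\[
\Omega_v^n=e^{\ii\theta_\omega(\chi_v)}\prod_i\bigl(1+\lambda_i(\chi_v)^2\bigr)^{1/2}\,\omega^n ,
\]
so $\im\Omega_v^n$ is a positive volume form when $B_0(v)<\pi$. The Calabi--Yau functional \cite{CY} and its first variation are
\[
\CY(v)=\frac1{n+1}\sum_{k=0}^n\int_Mv\,\Omega_v^k\wedge\Omega_0^{n-k},\qquad
\frac d{dr}\CY(v_r)=\int_M\dot v_r\,\Omega_{v_r}^n .
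\]
For the second formula, move $\ii\partial\bar\partial$ from $\dot v$ to $v$ by Stokes' theorem and substitute $\ii\partial\bar\partial v=\Omega_v-\Omega_0$; the sum telescopes.

\begin{lemma}\label{zero}
Let $u$ solve \eqref{flow} with $\theta_\omega(\chi_u)<\pi$. At every time, each of the functions $u_t$ and $u-u_0$ has a zero on $M$.
\end{lemma}

\begin{proof}
By Stokes' theorem and \eqref{theta0},
\[
\int_Mu_t\im\Omega_u^n=\int_M\bigl(\re\Omega_u^n-\cot\theta_0\im\Omega_u^n\bigr)=0 .
\]
So $u_t$ has a zero, and $\im\CY(u)$ is constant in time. Hence
\[
0=\im\CY(u)-\im\CY(u_0)=\int_M(u-u_0)\int_0^1\im\Omega^n_{ru+(1-r)u_0}\,dr .
\]
The inner integral is a positive volume form because $\Gamma_n$ is convex. So $u-u_0$ has a zero.
\end{proof}

\subsection{Standard parabolic estimates}\label{standard}
Besides short time existence and Schauder theory, we use two general results on uniformly parabolic equations.

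\smallskip
\noindent\textbf{(EK)} (The Evans--Krylov estimate, in the form given by L.~Wang \cite{LW}.) Let $U'\Subset U$ be balls in $\mathbb R^d$. Let $G(S,x)$, defined for real symmetric matrices $S$ and $x\in U$, be concave in $S$ and satisfy
\begin{gather*}
\Lambda^{-1}\tr P\le G(S+P,x)-G(S,x)\le\Lambda\tr P\quad\text{for }P\ge0,\\
|G(0,x)|\le\Lambda,\qquad|G(S,x)-G(S,y)|\le\Lambda(1+|S|)|x-y| .
\end{gather*}
If $v$ is a smooth solution of $v_t=G(D^2v,x)$ on $U\times[0,2\epsilon]$ with $|v|\le\Lambda$, then $v$ is bounded in $C^{2+\alpha,1+\alpha/2}(U'\times[\epsilon,2\epsilon])$. The bound and $\alpha\in(0,1)$ depend only on $U,U',\epsilon,\Lambda$.

\smallskip
\noindent\textbf{(KS)} (The Krylov--Safonov Harnack inequality \cite{KS}, applied along chains of coordinate balls.) Let $\psi\ge0$ be a smooth solution of $\psi_t=a^{i\bar j}\psi_{i\bar j}$ on $M\times[0,1]$, where $\Lambda^{-1}(g^{i\bar j})\le(a^{i\bar j})\le\Lambda(g^{i\bar j})$. Then $\max_M\psi(\cdot,\frac12)\le C\min_M\psi(\cdot,1)$, where $C>1$ depends only on $M,\omega,\Lambda$.

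\section{Longtime existence and proof of Theorem \ref{long}}
Assume $B_0(u_0)<\pi$. The flow is parabolic on $\Gamma_n$, so it has a unique smooth solution with $\theta_\omega(\chi_u)<\pi$ on a maximal interval $[0,T)$. From now on $f$, $f_i$ and $b$ are evaluated at the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $\chi_u$.

\subsection{The $u_t$ estimate}
Differentiating \eqref{flow} in $t$ gives $\cP u_t=0$. By the maximum principle, $\max_Mu_t$ is nonincreasing and $\min_Mu_t$ is nondecreasing. Hence
\begin{equation}\label{phase}
|u_t|\le C,\qquad0<\tau_0:=\min_M\theta_\omega(\chi_{u_0})\le\theta_\omega(\chi_u)\le B_0(u_0)<\pi .
\end{equation}
Fix $c=\cot B_0(u_0)$. Since $\arccot\lambda_1\le\frac12\theta_\omega(\chi_u)$, we get
\begin{equation}\label{bounds}
c\le f<b\le\cot(\tau_0/2),\qquad\lambda_i>c,\qquad0<f_i\le C .
\end{equation}

\subsection{The complex Hessian estimate}
Let $K=c^2+\cot^2(\tau_0/2)$, so that $b^2\le K$. Consider the continuous function
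\[
H=\log(\lambda_1-c)+Ku_t^2 .
\]
Here is the precise form of \eqref{idea}.

\begin{proposition}\label{key}
There is a constant $C_1>0$ with the following property. Let $T_0<T$ and let $\phi$ be smooth. If the maximum of $H-\phi$ on $M\times[0,T_0]$ is attained at $(x_0,t_0)$ with $t_0>0$, then $\cP\phi(x_0,t_0)\le C_1$.
\end{proposition}

\begin{proof}
Choose holomorphic normal coordinates at $x_0$ with $w_{i\bar j}(x_0,t_0)=\lambda_i\delta_{ij}$. The smooth local function $h=w_{1\bar1}/g_{1\bar1}$ satisfies $c<h\le\lambda_1$, with $h=\lambda_1$ at $(x_0,t_0)$. So $\log(h-c)+Ku_t^2-\phi$ also has a maximum there, and at that point
\begin{equation}\label{touch}
\cP\phi\le\cP\log(h-c)+K\cP(u_t^2).
\end{equation}

We compute at $(x_0,t_0)$. Let $X_{ij}=w_{i\bar j,1}$. Differentiating the flow gives
\[
u_{t1}=DF(X),\qquad h_t=u_{t1\bar1}=\sum_if_iw_{i\bar i,1\bar1}+D^2F(X,X^*).
\]
We have $h_i=w_{1\bar1,i}$ and $h_{i\bar i}=w_{1\bar1,i\bar i}$. Since $\chi_u$ is closed, $X_{i1}=h_i$, and the commutation formula gives
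\[
|w_{i\bar i,1\bar1}-w_{1\bar1,i\bar i}|=|R_{1\bar1i\bar i}|(\lambda_1-\lambda_i)\le C(\lambda_1-c).
\]
Thus $\cP h\le C_1(\lambda_1-c)+D^2F(X,X^*)$ by \eqref{bounds}. Lemma \ref{concave}(2) now yields
\[
\cP\log(h-c)=\frac{\cP h}{\lambda_1-c}+\frac{\sum f_i|h_i|^2}{(\lambda_1-c)^2}\le C_1+2b^2f_1|u_{t1}|^2 .
\]
On the other hand, $\cP u_t=0$ implies $\cP(u_t^2)=-2\sum f_i|u_{ti}|^2$. As $b^2\le K$, the right side of \eqref{touch} is at most $C_1$.
\end{proof}

\subsection{Higher order estimates}
The reduction to (EK) below is the usual one; see \cite{YW,TWWY,Chu}.

\begin{lemma}\label{higher}
Suppose that $|u|$ and $\lambda_1$ are bounded on $M\times[0,T)$, where $T\le\infty$. Then $\cP$ is uniformly parabolic and all derivatives of $u$ are bounded on $M\times[0,T)$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many coordinate balls. By \eqref{phase} and \eqref{bounds}, the matrix $g^{-1/2}wg^{-1/2}$ stays in a compact set $E\subset\Gamma_n$. This gives the first assertion. The function
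\[
\tilde F(W)=\min_{V\in E}\bigl(F(V)+DF|_V(W-V)\bigr)
\]
is concave, Lipschitz and uniformly elliptic on the space of all Hermitian matrices. It equals $F$ on $E$ by Lemma \ref{concave}(1). The complex Hessian is the image of the real Hessian under a linear map which preserves nonnegativity and divides the trace by $4$. Hence the equation $u_t=\tilde F(g^{-1/2}wg^{-1/2})-\cot\theta_0$ satisfies the hypotheses of (EK). This gives a uniform $C^{2+\alpha,1+\alpha/2}$ bound away from $t=0$. Schauder estimates for the derivatives of \eqref{flow} give the rest.
\end{proof}

\subsection{Proof of Theorem \ref{long}}
Take $\phi=(C_1+1)t$ in Proposition \ref{key}. Since $\cP\phi>C_1$, the maximum of $H-\phi$ is attained at $t=0$. So $\lambda_1\le Ce^{Ct}$. Also $|u|\le C(1+t)$ by \eqref{phase}. If $T$ were finite, then by Lemma \ref{higher} the solution would extend smoothly to $t=T$, with $B_0(u(\cdot,T))\le B_0(u_0)<\pi$, and hence beyond $T$. Therefore $T=\infty$.\qed

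\section{Convergence and proof of Theorem \ref{main}}
Let $\ul u$ be a subsolution. Replacing $\chi,u,u_0$ by $\chi_{\ul u},u-\ul u,u_0-\ul u$, we may assume $\ul u=0$. Write $A_0=A_0(0)$, so that $0<A_0<\theta_0$.

\subsection{The second order estimate}
The subsolution enters only through the next lemma.

\begin{lemma}\label{sub}
Let $\delta=\frac12(\cot A_0-\cot\theta_0)>0$. There is a constant $C_2$ such that $\cP u\ge\delta$ wherever $\lambda_1\ge C_2$.
\end{lemma}

\begin{proof}
In a unitary frame with $w_{i\bar j}=\lambda_i\delta_{ij}$,
\[
\cP u=f-\cot\theta_0+\sum_if_i(\chi_{i\bar i}-\lambda_i).
\]
Let $\chi'=(\chi_{i\bar j})_{i,j\ge2}$. Cauchy interlacing gives $\lambda_i(\chi')\ge\lambda_{i+1}(\chi)$, so $\theta(\chi')\le A_0<\pi$. By the concavity of $F$ on $\Gamma_{n-1}$, applied at $\diag(\lambda_2,\dots,\lambda_n)$,
\[
\cot A_0\le F(\chi')\le b+\sum_{i\ge2}\frac{1+b^2}{1+\lambda_i^2}(\chi_{i\bar i}-\lambda_i).
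\]
Consequently
\[
\cP u\ge f-\cot\theta_0+\frac{1+f^2}{1+b^2}(\cot A_0-b)+\frac{1+f^2}{1+\lambda_1^2}(\chi_{1\bar1}-\lambda_1).
\]
By \eqref{bounds} and \eqref{add}, $f$ and $b$ are bounded and $b-f=O(\lambda_1^{-1})$. So the right side equals $2\delta+O(\lambda_1^{-1})$ as $\lambda_1\to\infty$, uniformly in $(x,t)$.
\end{proof}

\begin{proposition}\label{second}
There are constants $N,C>0$ such that for every $T_0<\infty$,
\[
\lambda_1-c\le Ce^{N(u-m)}\quad\text{on }M\times[0,T_0],\qquad\text{where }m=\min_{M\times[0,T_0]}u .
\]
\end{proposition}

\begin{proof}
Let $N=(C_1+1)/\delta$, and consider a maximum point of $H-Nu$ on $M\times[0,T_0]$. By Proposition \ref{key} and Lemma \ref{sub}, either $t=0$ or $\lambda_1<C_2$ at this point. In both cases $H\le C$ there. Hence $H-Nu\le C-Nm$ on $M\times[0,T_0]$.
\end{proof}

\subsection{The $C^0$ estimate}
Statements like the following are proved in \cite{We,TW} by Moser iteration. The sub-mean value inequality for the heat kernel is enough.

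\begin{lemma}\label{osc}
Let $L,N>0$. If $v\in C^\infty(M)$ satisfies $\min_Mv=0$ and $-L\le\Delta v\le Le^{Nv}$, then $\max_Mv$ is bounded in terms of $L,N,M,\omega$.
\end{lemma}

\begin{proof}
Fix $r=1/(2NL)$ and let $p(x,y)$ be the kernel of $e^{r\Delta}$ with respect to $\omega^n$. It is smooth and positive, with $\int_Mp(x,\cdot)\,\omega^n=1$. Put $\kappa=\max p/\min p$. If $\Delta\psi\ge-\gamma$ for a constant $\gamma$, then
\[
e^{r\Delta}\psi-\psi=\int_0^re^{\sigma\Delta}\Delta\psi\,d\sigma\ge-\gamma r .
\]
We have $\Delta e^{-Nv}\ge-Ne^{-Nv}\Delta v\ge-NL$. Apply the inequality above to $e^{-Nv}$ at a minimum point $x_-$ of $v$, and to $v$ at a maximum point $x_+$. With $\ell=\max_Mv$, this gives
\[
\int_Mp(x_-,\cdot)\,e^{-Nv}\omega^n\ge\frac12,\qquad
\int_Mp(x_+,\cdot)\,(\ell-v)\,\omega^n\le\frac1{2N}.
\]
Since $0\le v\le\ell$,
\[
\ell e^{-Nv}=(\ell-v)e^{-Nv}+ve^{-Nv}\le(\ell-v)+\frac1N .
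\]
Integrate this against $p(x_-,\cdot)\,\omega^n$ and use $p(x_-,\cdot)\le\kappa\,p(x_+,\cdot)$. We obtain $\ell\le(\kappa+2)/N$.
\end{proof}

\begin{proposition}\label{uniform}
The functions $|u|$ and $\lambda_1$ are bounded on $M\times[0,\infty)$.
\end{proposition}

\begin{proof}
Fix $T_0$ and let $m$ be as in Proposition \ref{second}. That proposition and $\lambda_i>c$ give
\begin{equation}\label{lap}
-C\le\Delta u\le Ce^{N(u-m)}\quad\text{on }M\times[0,T_0].
\end{equation}
By Lemma \ref{zero}, for all $t$,
\begin{equation}\label{anchor}
\max_Mu(\cdot,t)\ge\min_Mu_0,\qquad\min_Mu(\cdot,t)\le\max_Mu_0 .
\end{equation}
Let $t_1$ be a time at which $m$ is attained. Lemma \ref{osc} applies to $u(\cdot,t_1)-m$ and gives $\max_Mu(\cdot,t_1)-m\le C$. So $m\ge-C$ by \eqref{anchor}.

Now \eqref{anchor} gives $\min_Mu(\cdot,t)-m\le C$ for every $t\le T_0$. By \eqref{lap}, Lemma \ref{osc} therefore applies to $u(\cdot,t)-\min_Mu(\cdot,t)$ with a uniform $L$. Using \eqref{anchor} once more, we get $u\le C$. The constants do not depend on $T_0$, and Proposition \ref{second} then bounds $\lambda_1$.
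\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{uniform} and Lemma \ref{higher}, $\cP$ is uniformly parabolic and all derivatives of $u$ are bounded on $M\times[0,\infty)$. We conclude by the argument of Cao \cite{Cao}.

Let $\mu_+(t)=\max_Mu_t$ and $\mu_-(t)=\min_Mu_t$. Their difference $\mu=\mu_+-\mu_-$ is nonincreasing. On $M\times[k,k+1]$ the functions $\mu_+(k)-u_t$ and $u_t-\mu_-(k)$ are nonnegative solutions of $\cP\psi=0$, and their sum is $\mu(k)$. Applying (KS) to both and adding, we find
\[
\mu(k)\le C\bigl(\mu(k)-\mu(k+1)\bigr).
\]
Hence $\mu(t)\le Ce^{-\eta t}$ for some $\eta>0$. By Lemma \ref{zero}, $u_t$ has a zero at each time, so $|u_t|\le Ce^{-\eta t}$. Thus $u$ converges exponentially in $C^0$ to a function $u^\infty$. By interpolation with the derivative bounds, $u^\infty$ is smooth and the convergence is exponential in every $C^k$ norm.

Letting $t\to\infty$ in \eqref{flow} gives $\cot\theta_\omega(\chi_{u^\infty})=\cot\theta_0$. Since $\theta_\omega(\chi_{u^\infty})\in(0,\pi)$ by \eqref{phase}, we conclude that $\theta_\omega(\chi_{u^\infty})=\theta_0$.\qed

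\end{document}
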